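\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qed}{\hfill$\square$\vskip 3mm}

\begin{document}
\title{Small Planck constants and representations\\ of quantum cluster varieties}
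\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{An outline}

A {\it quantum cluster variety} consists of quantum tori, one for each feed $\bi$, whose skew fields are identified by mutations. Fock and Goncharov \cite{FG} represent each torus in a Hilbert space $V_\bi$. Using the quantum dilogarithm, they lift each cluster transformation $\bc:\bi\to\bi'$ to a unitary operator $K_\bc:V_{\bi'}\to V_\bi$.

Their main theorem is Theorem 1.1 of \cite{FG} for a cluster $\X$-variety, and Theorems 1.3 and 5.4 for its symplectic double $\D$. It makes two assertions. The operators $K_\bc$ satisfy the relations of the saturated cluster modular groupoid $\widehat{\mathcal G}$ up to scalars. They also preserve {\it Schwartz spaces}, on which they intertwine the isomorphisms $\gamma_\bc:\bL_{\bi'}\to\bL_\bi$ between the modular doubles of the algebras of regular functions.

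We give a short proof, which treats $\X$ and $\D$ at once and covers every central character.

\paragraph{The Schwartz space}
One definition has to be corrected. Let $W_\bi\subset V_\bi$ be the span of the Gaussians times polynomials. The Schwartz space of \cite{FG} is the {\it maximal domain}
$$
\Sc^{\max}_\bi=\{f\in V_\bi\mid w\mapsto\la f,Aw\ra\mbox{ is norm continuous on $W_\bi$ for all }A\in\bL_\bi\}.
$$
With this definition {\it the second assertion is false in general}. Section 5 gives a counterexample at $\hbar=1$, both for $\X$ and for $\D$. The reason is that $W_\bi$ tests $f$ in a single coordinate system. We use the test functions of all coordinate systems together. By part (iii) below, this changes the space only in the cases where the original statement fails.

\begin{theorem}\label{main}
Let $\hbar>0$. The following holds for any cluster $\X$-variety with any central character, and for its double $\D$.

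(i) There are closed subspaces $\Sc_\bi\subset\Sc^{\max}_\bi$, containing $W_\bi$, which are Fr\'echet spaces and carry $*$-representations of the algebras $\bL_\bi$. Each $K_\bc$ restricts to a topological isomorphism $\Sc_{\bi'}\to\Sc_\bi$, and
$$
K_\bc As=\gamma_\bc(A)K_\bc s,\qquad A\in\bL_{\bi'},\quad s\in\Sc_{\bi'}.
$$

(ii) If $\bc:\bi\to\bi$ acts trivially on the quantum space $\X_q$, then $K_\bc$ is a scalar of modulus one. In particular, the operators $K_\bc$ form a unitary projective representation of $\widehat{\mathcal G}$, and so of the saturated cluster modular group $\widehat\Gamma$.

(iii) If the maximal domains $\Sc^{\max}_\bi$ have the properties listed in (i), then $\Sc_\bi=\Sc_\bi^{\max}$.
\end{theorem}

We do not determine for which feeds and which $\hbar$ the equality in (iii) holds.

\subsection{The scheme of the proof}

Both (i) and (ii) come from one commutation relation, Theorem \ref{key}. It holds for an arbitrary product of quantum dilogarithms, and its proof uses no cluster combinatorics. There are three observations.

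\vskip 2mm
1) As $\hbar\to0$, the zeros and poles of the quantum dilogarithm, suitably normalized, move off to infinity. So for small $\hbar$ a given product preserves analytic vectors, and the unbounded operators can be composed freely.

2) Denominators can be cleared one factor at a time, by operators which are injective. At the end they cancel.

3) In the same normalization the product is a bounded operator depending holomorphically on $\sqrt\hbar$. So the relation for small $\hbar$ implies it for all $\hbar$.

\subsection{Relation with earlier work}

The intertwiners, the decomposition of mutations, and the plan of deducing (ii) from Schur's lemma are due to Fock and Goncharov. Their proof extends Goncharov's treatment of the pentagon \cite{G}. It checks the commutation relations on a list of generators, and composes them by means of the density of $W_\bi$ in $\Sc_\bi^{\max}$. It then uses the quantum Laurent phenomenon to produce enough regular functions, enlarges degenerate feeds, passes through irrational $\hbar$, and descends from $\D$ to $\X$ by a direct integral. We need none of these steps, and the density statement fails in the example of Section 5.

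The pentagon identity was proved by other methods in \cite{W} and \cite{FKV}, and a type $B$ identity in \cite{DJM}. Kashaev and Nakanishi \cite{KN} pass from formal dilogarithm identities to non-compact ones through the product formula at non-real $\hbar$. So the idea of leaving the real axis is not new; see also the extension to $|\hbar|=1$ by Goncharov and Shen \cite{GS}. Kim \cite{K1} and Sun and Yagi \cite{SY} compute the scalars in (ii) for the double. Kim \cite{K2} constructs the representations for each central character in the case of surfaces. Analytic vectors go back to Nelson \cite{N}, and the adjoint of a representation, used in Section 4.2, to Powers \cite{P}.

\section{Quantum tori and the intertwiners}

Apart from the normalization, the constructions of this section are those of \cite{FG}.

\subsection{Quantum cluster varieties}

Let $\Lambda$ be a lattice with a rational skew-symmetric form $(\,,)$. Its {\it quantum torus} $T$ has a basis $X_v$, $v\in\Lambda$, over $\Z[q^{\pm1/N}]$, with
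$$
X_uX_v=q^{(u,v)}X_{u+v},\qquad X_v^*=X_v,\qquad q^*=q^{-1}.
$$
Here $q$ is an indeterminate and $N$ is a common denominator for all exponents.

Let $e\in\Lambda$, and let $d>0$ be a rational number with $d(\Lambda,e)\subset\Z$. Put $t=q^{1/d}$ and $\Psi^t(x)=\prod_{j\ge1}(1+t^{2j-1}x)^{-1}$. Conjugation by $\Psi^t(X_e)^{\pm1}$ is a $*$-automorphism of the skew field of $T$. It is given by
\begin{equation}\label{ad}
X_v\longmapsto G_n(X_e)^{\mp1}X_v,\qquad n=d(v,e),\qquad G_n(x):=\Psi^t(t^{2n}x)/\Psi^t(x).
\end{equation}
Explicitly, $G_n=\prod_{j=1}^{n}(1+t^{2j-1}x)$ and $G_{-n}=\prod_{j=1}^{n}(1+t^{1-2j}x)^{-1}$ for $n\ge0$.

\paragraph{Feeds and mutations}
A {\it feed} $\bi$ consists of a finite set $I$, an integer matrix $\varepsilon_{ij}$, and positive rationals $d_i$ such that $\varepsilon_{ij}/d_j$ is skew-symmetric. The lattice $\Lambda_\bi$ has the basis $e_i$ in the case of $\X$, and the basis $e_i,f_i$ in the case of $\D$. The form is
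$$
(e_i,e_j)=\varepsilon_{ij}/d_j,\qquad(e_i,f_j)=\delta_{ij}/d_i,\qquad(f_i,f_j)=0.
$$
The vectors $\tilde e_i=e_i+\sum_j\varepsilon_{ij}f_j$ are orthogonal to all the $e_j$.

The mutation $\mu_k:\bi\to\bi'$ keeps the $d_i$. It comes with an isometry $\tau:\Lambda_{\bi'}\to\Lambda_\bi$, which determines $\varepsilon'$:
$$
e_k'\mapsto-e_k,\qquad f_k'\mapsto-f_k+\sum_j[-\varepsilon_{kj}]_+f_j,
$$
$$
e_i'\mapsto e_i+[\varepsilon_{ik}]_+e_k,\qquad f_i'\mapsto f_i\qquad(i\ne k).
$$
The map $\gamma_{\mu_k}$ of skew fields is $X_v\mapsto X_{\tau v}$ followed by $\mu_k^\sharp$. Here $\mu_k^\sharp$ is conjugation by $\Psi^t(X_{e_k})$ for $\X$, and by $\Psi^t(X_{e_k})\Psi^t(X_{\tilde e_k})^{-1}$ for $\D$, with $t=q^{1/d_k}$.

A {\it cluster transformation} $\bc:\bi\to\bi'$ is a sequence of mutations and relabelings. It gives an isomorphism $\gamma_\bc$ from the skew field of $T_{\bi'}$ to that of $T_\bi$. The groupoid $\widehat{\mathcal G}$ is the quotient by the evident relations involving relabelings, together with
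\begin{equation}\label{rel}
\mu_k\circ\mu_k=1,\qquad(\sigma_{ij}\circ\mu_i)^{h+2}=1.
\end{equation}
Here $\sigma_{ij}$ is the transposition, and $h=2,3,4,6$ if $|\varepsilon_{ij}\varepsilon_{ji}|=0,1,2,3$. The group $\widehat\Gamma$ is the automorphism group of an object. In the case of $\X$, the transformations (\ref{rel}) have $\gamma_\bc={\rm id}$ \cite[Section 3]{FG2}. This algebraic fact is part of the construction of $\X_q$. For $\D$ it will follow from Lemma \ref{XD}.

\paragraph{The modular double}
Let ${\mathbb L}_\bi$ be the $*$-algebra of those $A\in T_\bi$ for which $\gamma_\bc^{-1}(A)\in T_{\bi'}$ for every $\bc:\bi\to\bi'$. The {\it Langlands dual} objects are obtained by replacing $e_i,f_i,d_i$ by $d_ie_i,d_if_i,1/d_i$. One has $(\Lambda_\bi,\Lambda_\bi^\vee)\subset\Z$, and the same maps $\tau$ serve for the dual lattices. Put $\bL_\bi={\mathbb L}_\bi\otimes{\mathbb L}_\bi^\vee$. The isomorphism $\bL_{\bi'}\to\bL_\bi$ induced by $\bc$ is again denoted by $\gamma_\bc$.

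\subsection{The quantum dilogarithm}

Write $\hbar=b^2$. We use Faddeev's function $\Phi^\hbar$ \cite{F} in the normalization
\begin{equation}\label{phi}
\phi_{b,d}(z):=\Phi^{b^2/d}(bz)=\exp\Bigl(-\frac14\int_{\R+i\delta}\frac{e^{-ipz}}{\sh(\pi p/b)\sh(\pi bp/d)}\,\frac{dp}p\Bigr),
\end{equation}
where $\delta>0$ is small. For $b>0$ it is meromorphic in $z$ and has modulus one on $\R$. It satisfies the classical identities \cite{F,FKV}
\begin{equation}\label{diff}
\phi_{b,d}(z+2\pi ib/d)=(1+e^{\pi ib^2/d}e^{bz})\,\phi_{b,d}(z),\qquad\phi_{b,d}(z)=\phi_{1/b,1/d}(dz).
\end{equation}

\begin{lemma}\label{bounds}
(a) Let $b>0$ and $0<s<\pi/b$. In the strip $|\im z|\le s$ the functions $\phi_{b,d}^{\pm1}$ are holomorphic and bounded by $C_{b,s}\,e^{ds|\re z|/2\pi}$.

(b) For real $z$, the functions $\phi_{b,d}^{\pm1}(z)$ are holomorphic in the half plane $\re b>0$. They are bounded on $z\in\R$, locally uniformly in $b$.
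\end{lemma}

{\bf Proof}. On the contour, $|e^{-ipz}|=e^{\re p\,\im z+\delta\re z}$. So in both cases the integral in (\ref{phi}) is holomorphic, and bounded for $\re z\le0$. In (b) one $\delta$ serves for all $b$ in a compact set. Taking the residue at $p=0$ gives
$$
\log\phi_{b,d}(z)+\log\phi_{b,d}(-z)=\frac{dz^2}{4\pi i}-\frac{\pi i}{12}\Bigl(\frac{b^2}d+\frac d{b^2}\Bigr).
$$
The first term on the right has real part $d\re z\im z/2\pi$. This gives both bounds for $\re z\ge0$.\qed

What matters in (a) is that the exponent does not depend on $b$.

\subsection{The intertwiners}

A {\it Weyl system} for $\Lambda$ is a strongly continuous family of unitary operators $U(v)=e^{i\hat v}$, $v\in\Lambda_\R$, in a Hilbert space $V$, such that
\begin{equation}\label{weyl}
U(u)U(v)=e^{-\pi i(u,v)}U(u+v).
\end{equation}
Thus $U(v)\,\hat e\,U(v)^{-1}=\hat e-2\pi(v,e)$. Scalar products are linear in the first argument.

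Fix a norm on $\Lambda_\C$. Let $V^R$ be the space of vectors $\psi$ for which $v\mapsto U(v)\psi$ extends holomorphically to the ball $|v|<R$ in $\Lambda_\C$. Let $\psi,\psi'\in V^R$ and $|v|<R$. By the identity theorem, $U(v)\psi\in V^{R-|v|}$, the relation (\ref{weyl}) holds on $\psi$ when $|u|+|v|<R$, and
$$
\la U(v)\psi,\psi'\ra=\la\psi,U(-\bar v)\psi'\ra.
$$
For real $v$, the spectral theorem gives $U(-iv)\psi=e^{\hat v}\psi$.

The space $V^\infty=\bigcap_RV^R$ of {\it entire vectors} is dense. The algebra $T$ acts on it by
\begin{equation}\label{act}
X_v\longmapsto U(-ibv)=e^{b\hat v},\qquad q^{1/N}\longmapsto e^{\pi ib^2/N}.
\end{equation}
The dual torus acts in the same way, with $1/b$ in place of $b$. The two actions commute because $(\Lambda,\Lambda^\vee)\subset\Z$. Note that {\it the Weyl system does not depend on $b$}.

By the Stone--von Neumann theorem, an irreducible Weyl system is determined by its {\it central character} $\lambda$, which records the scalars $\hat z$ for $z$ in the kernel of the form. We let $V_\bi$ be such a system for $\Lambda_\bi$. For $\D$ the kernel is zero and $V_\bi=L^2(\R^I)$. For $\X$ we regard $\lambda$ as a part of the object $\bi$, transported by the maps $\tau$. So $\widehat\Gamma$ may permute the central characters.

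About the space $W_\bi$, taken in a Schr\"odinger model, we use only that it is dense, consists of entire vectors, and is stable under $U(v)$ for all $v\in\Lambda_\C$.

\begin{definition}
A {\rm step} is a pair $(\gamma,K)$ of one of the following two kinds.

\begin{itemize}
\item {\rm Monomial:} $\gamma(X_v)=X_{\tau v}$ for an isometry $\tau:\Lambda'\to\Lambda$, and $K:V'\to V$ is a unitary operator, independent of $b$, with $KU'(v)=U(\tau v)K$.
\item {\rm Dilogarithmic:} $\gamma$ is the automorphism (\ref{ad}), and $K=\phi_{b,d}(\hat e)^{\pm1}$ with the same sign as in $\Psi^t(X_e)^{\pm1}$.
\end{itemize}
A {\rm word} is a composition of steps.
\end{definition}

The inverse of a word is a word. The decomposition of $\gamma_\bc$ in Section 2.1 defines a word $(\gamma_\bc,K_\bc)$, and $K_\bc$ is the {\it intertwiner} of \cite{FG}. Its monomial factors are Weil's intertwiners, unique up to phases.

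\section{The commutation relation}

\begin{theorem}\label{key}
Let $(\gamma,K)$ be a word, with $K:V'\to V$. Let $A\in T'$, and suppose that $B=\gamma(A)$ lies in $T$. Then for all $b>0$ and all entire vectors $w\in V'$, $w'\in V$ one has
\begin{equation}\label{weak}
\la KAw,w'\ra=\la Kw,B^*w'\ra.
\end{equation}
\end{theorem}

Nothing is assumed about the images of $A$ after the intermediate steps.

\subsection{Small Planck constants}

Let $\M$ be the space of germs at $b=0$ of families $(\psi_b)_{b>0}$ of vectors in $V$ with the following property:
$$
\mbox{for every $R$, one has $\psi_b\in V^R$ for all sufficiently small $b$.}
$$
No regularity in $b$ is required. Formula (\ref{act}) makes $\M$ a $T$-module. Entire vectors belong to it as constant families. The space $\M'$ is defined in the same way from $V'$.

\begin{lemma}\label{step}
Let $(\gamma,K)$ be a step. Then $K:\M'\to\M$ is a bijection. For any $F_1,F_2\in T'$ there is $Q\in T$, acting injectively on $\M$, such that $Q\gamma(F_j)\in T$ and
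\begin{equation}\label{onestep}
[Q\gamma(F_j)]\,K=Q\,K\,F_j\quad\mbox{on }\M',\qquad j=1,2.
\end{equation}
\end{lemma}

{\bf Proof}. For a monomial step take $Q=1$. Now let $K=f(\hat e)$, where $f=\phi_{b,d}^{\pm1}$, and let $\psi\in\M$.

Given $R$, choose $s>0$ such that $2\pi|(v,e)|\le s$ for $|v|\le R$, and put $m=ds/2\pi$. Take $b<\pi/s$ so small that $\psi_b\in V^{R+m|e|}$. For real $v$ one has
\begin{equation}\label{shift}
U(v)f(\hat e)\psi_b=f\bigl(\hat e-2\pi(v,e)\bigr)U(v)\psi_b
=\frac{f\bigl(\hat e-2\pi(v,e)\bigr)}{\ch(m\hat e)}\cdot\ch(m\hat e)U(v)\psi_b.
\end{equation}
By Lemma \ref{bounds}(a), the fraction is a bounded operator depending holomorphically on $v$ in the complex ball $|v|<R$. The vector $\ch(m\hat e)U(v)\psi_b$ is holomorphic there too, since $2\ch(m\hat e)=U(ime)+U(-ime)$. So $K\psi_b\in V^R$, and (\ref{shift}) holds for complex $v$. Thus $K$ preserves $\M$. So does $K^{-1}$, which is the step with the opposite sign.

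Now take $v\in\Lambda$ and $n=d(v,e)$. Substitute $-ibv$ for $v$ in (\ref{shift}), and use the difference equation (\ref{diff}):
$$
X_vK\psi=f(\hat e+2\pi ibn/d)\,X_v\psi=G_n(X_e)^{\pm1}K\,X_v\psi.
$$
Let $Q$ be a product of factors $1+t^rX_e$, $r\in\Z$, such that $Q\,G_n(X_e)^{\mp1}$ is a polynomial for every monomial $X_v$ occurring in $F_1$ or $F_2$. Multiply the last identity by this polynomial. In view of (\ref{ad}), the result is (\ref{onestep}).

Finally, for small $b$ the function $1+t^re^{bx}$ has no real zeros. So each factor of $Q$ acts injectively.\qed

\subsection{Proof of Theorem \ref{key}}

{\it Step 1: clearing denominators}. We claim that for any word and any $A\in T'$ there are $P,F\in T$ such that
\begin{equation}\label{ind}
P\gamma(A)=F,\qquad PKA=FK\ \mbox{ on }\M',\qquad P\mbox{ is injective on }\M.
\end{equation}
For the empty word take $P=1$ and $F=A$. Suppose that (\ref{ind}) holds, and let $(\gamma_1,K_1)$ be the next step. Apply Lemma \ref{step} to the pair $P,F$, and put
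$$
P_1=Q\gamma_1(P),\qquad F_1=Q\gamma_1(F).
$$
Then $P_1\gamma_1(\gamma(A))=F_1$. The element $P_1$ acts as $QK_1PK_1^{-1}$, which is injective. Also
$$
P_1K_1KA=QK_1PKA=QK_1FK=F_1K_1K.
$$
This proves the claim by induction.

If $\gamma(A)=B$ lies in $T$, then $F=PB$ in $T$. So $P(KA-BK)=0$ on $\M'$, and therefore $KA=BK$ on $\M'$. Applying this to $w$ and pairing with $w'$, we get (\ref{weak}) for all small $b$.

\vskip 3mm
{\it Step 2: analytic continuation}. Write $A=\sum A_v(q)X_v$ and $B=\sum B_v(q)X_v$, and put $q^{1/N}=e^{\pi ib^2/N}$. For real $b$ the two sides of (\ref{weak}) are
$$
\sum_vA_v(q)\,\la K\,U'(-ibv)w,\,w'\ra\qquad\mbox{and}\qquad\sum_vB_v(q)\,\la Kw,\,U(-i\bar bv)w'\ra.
$$
By Lemma \ref{bounds}(b), each factor of $K$ is a bounded operator depending holomorphically on $b$ in the half plane $\re b>0$. Since $w$ and $w'$ are entire, both sums are holomorphic there. They agree on an interval, so they agree everywhere.\qed

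\section{Representations of quantum cluster varieties}

\subsection{Trivial cluster transformations}

\begin{proposition}\label{schur}
If $\gamma_\bc={\rm id}$, then $K_\bc$ is a scalar.
\end{proposition}

{\bf Proof}. For $z$ in the kernel of the form, $\gamma_\bc(X_z)=X_{\tau z}$, where $\tau$ is the composite isometry. So $\bc$ fixes the central character, and $K=K_\bc$ acts in the space $V=V_\bi$. Let $v\in\Lambda$ and $H=1+e^{b\hat v}$. By Theorem \ref{key},
\begin{equation}\label{H}
\la KHw,w'\ra=\la Kw,Hw'\ra,\qquad w,w'\in V^\infty.
\end{equation}

The space $HV^\infty$ is dense. Indeed, let $g$ be orthogonal to it, let $w\in V^\infty$, and let $\nu$ be the spectral measure of $\hat v$ for the pair $w,g$. Then
$$
\int e^{isx}(1+e^{bx})\,d\nu(x)=\la HU(sv)w,g\ra=0\qquad\mbox{for all real }s.
$$
Hence $\nu=0$, and so $\la w,g\ra=0$. As $w$ is arbitrary, $g=0$.

So (\ref{H}) says that $K$ commutes with the bounded operator $H^{-1}$. It then commutes with $U(sv)$ for all real $s$ and all $v\in\Lambda$. Since the Weyl system is irreducible, $K$ is a scalar.\qed

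For the double we also need an algebraic lemma. Compare \cite{SY} for the commutative case.

\begin{lemma}\label{XD}
If $\gamma_\bc={\rm id}$ for $\X$, then $\gamma_\bc={\rm id}$ for $\D$.
\end{lemma}

{\bf Proof}. We use the involution $e_i\leftrightarrow\tilde e_i$, $f_i\mapsto-f_i$ of \cite{FG}. It reverses the form, so it defines a $q$-linear antiautomorphism $\iota$ of the skew field. It is compatible with the maps $\tau$. It also commutes with $\mu_k^\sharp$, since it both swaps the two dilogarithms and reverses the order of factors. So it commutes with $\gamma=\gamma_\bc$.

By assumption $\gamma$ fixes the $X_{e_i}$, so it fixes the $X_{\tilde e_i}$ as well. Therefore $g=X_{f_j}^{-1}\gamma(X_{f_j})$ commutes with all these elements. Expand $g$ as a Laurent series for a lexicographic order on $\Lambda$. Since $q$ is an indeterminate, all the exponents are orthogonal to the $e_i$ and the $\tilde e_i$. Such vectors form the kernel $Z$ of the form on $\bigoplus\Z e_i$, which the involution fixes pointwise.

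Write $Pg=F$ with $P,F\in T$ and $P\ne0$, and keep only the terms in one coset of $Z$ occurring in $P$. This shows that $g$ is a rational function of the commuting variables $X_z$, $z\in Z$. Hence $\iota(g)=g$. Applying $\iota$ to $\gamma(X_{f_j})=X_{f_j}g$ gives $g^{-1}X_{f_j}^{-1}=gX_{f_j}^{-1}$, so $g=\pm1$. The element $g$ has a subtraction free expression, so its leading coefficient is positive at $q=1$. Thus $g=1$.\qed

Proposition \ref{schur} and Lemma \ref{XD} give the first claim of Theorem \ref{main}(ii). Applying it to the relations (\ref{rel}) gives the second.

\subsection{The Schwartz spaces}

The dual of a dilogarithmic step has $(e,d)$ replaced by $(de,1/d)$. By the second identity in (\ref{diff}), its operator at $1/b$ is the operator of the original step at $b$. So Theorem \ref{key} applies to both tensor factors of $\bL$, with the same $K$. Both factors preserve entire vectors, so we may apply it to one after the other. Thus (\ref{weak}) holds for all $A\in\bL$, and for any composition of intertwiners and their inverses.

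Let us collect the test functions of all coordinate systems:
$$
\W_\bi:=\sum_{\bc:\,\bi\to\bi'}K_\bc W_{\bi'},\qquad A\cdot K_\bc w:=K_\bc\,\gamma_\bc^{-1}(A)\,w,\qquad A\in\bL_\bi.
$$
Relation (\ref{weak}) for the word $K_{\bc'}^{-1}K_\bc$ reads
$$
\la A\cdot K_\bc w,\;K_{\bc'}w'\ra=\la K_\bc w,\;A^*\cdot K_{\bc'}w'\ra.
$$
Taking $\bc'$ empty shows that the action is well defined on the sum, because $W_\bi$ is dense. The general case shows that it is a $*$-representation.

By construction $K_\bc:\W_{\bi'}\to\W_\bi$ intertwines $\gamma_\bc$. It is onto, since by Theorem \ref{main}(ii) the reversed sequence of mutations gives a multiple of $K_\bc^{-1}$.

\vskip 3mm
Let $\E\subset V_\bi$ be a dense subspace with an action of $\bL_\bi$. Its {\it adjoint} $\E^\dagger$ consists of the vectors $f$ such that for each $A$ there is a vector $Af\in V_\bi$ with
$$
\la Af,w\ra=\la f,A^*w\ra\qquad\mbox{for all }w\in\E.
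$$
It is a module over $\bL_\bi$, complete for the countable family of seminorms $\|Af\|$. For example, $\Sc_\bi^{\max}=W_\bi^\dagger$. The next three facts are immediate from the definition, all inclusions being inclusions of modules.

\begin{itemize}
\item Taking adjoints reverses inclusions.
\item $\E\subset\E^{\dagger\dagger}$ whenever $\E^\dagger$ is dense.
\item $\E$ is a $*$-representation if and only if $\E\subset\E^\dagger$.
\end{itemize}

\begin{definition}
The {\rm Schwartz space} is $\Sc_\bi:=\W_\bi^{\dagger\dagger}$.
\end{definition}

{\bf Proof of Theorem \ref{main}(i) and (iii)}. We omit the index $\bi$. From $W\subset\W\subset\W^\dagger$ we get
$$
W\subset\W\subset\Sc\subset\W^\dagger\subset W^\dagger=\Sc^{\max}.
$$
Also $\Sc\subset\W^\dagger\subset\W^{\dagger\dagger\dagger}=\Sc^\dagger$, so $\Sc$ is a $*$-representation. It is complete, hence closed in $\Sc^{\max}$. The unitary operator $K_\bc$ identifies the modules $\W$, so it identifies their double adjoints together with the seminorms. This proves (i).

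Suppose that the spaces $\Sc^{\max}$ have the properties in (i). Then $\W$ is a submodule of the $*$-representation $\Sc^{\max}$, and so
$$
\Sc^{\max}\subset(\Sc^{\max})^\dagger\subset\W^\dagger\subset\Sc^{\max}.
$$
All these spaces are therefore equal, and $\Sc=(\Sc^{\max})^\dagger=\Sc^{\max}$.\qed

By duality, the intertwiners also identify the distribution spaces $\Sc_\bi^*$.

\section{Appendix: the maximal domain can be too large}

This section is not used in the proof of Theorem \ref{main}. It shows that the definition of the Schwartz space had to be changed.

Take $I=\{1,\dots,5\}$, $d_i=1$, and the skew-symmetric matrix whose positive entries are
$$
\varepsilon_{12}=\varepsilon_{23}=\varepsilon_{31}=2,\qquad\varepsilon_{34}=\varepsilon_{45}=\varepsilon_{53}=4.
$$

\begin{proposition}\label{counter}
Let $\hbar=1$, and let $(\gamma,K)$ be the word of the mutation $\mu_3:\bi\to\bi'$. Both for $\X$, with any central character, and for $\D$, there are $f\in\Sc^{\max}_{\bi'}$, $A\in\bL_\bi$ and $w'\in W_\bi$ such that
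$$
\la K\gamma^{-1}(A)f,w'\ra\ne\la Kf,A^*w'\ra.
$$
So $K$ is not an intertwining map $\Sc^{\max}_{\bi'}\to\Sc_\bi^{\max}$.
\end{proposition}

{\bf Proof}. We identify the two lattices, and the two Hilbert spaces, by the monomial step. Put $m_j(v)=(v,e_j)$ and $\tilde m_j(v)=(v,\tilde e_j)$. Then
\begin{equation}\label{inv}
(\mu_j^\sharp)^{-1}X_v=G_{m_j(v)}(X_{e_j})\,G_{\tilde m_j(v)}(X_{\tilde e_j})^{-1}X_v.
\end{equation}
For $\X$, factors with a tilde are omitted throughout. Call $F\in T$ {\it $j$-Laurent} if $(\mu_j^\sharp)^{-1}F\in T$. The vectors $e_j,\tilde e_j$ are linearly independent, so the two factors in (\ref{inv}) cannot cancel each other.

\vskip 3mm
{\it Step 1: every monomial of an element $F\in{\mathbb L}_\bi$ has even $m_3$}. For $\X$ this holds because $\varepsilon$ is even.

For $\D$, note that $m_3\equiv\tilde m_3$ modulo $2$. Also $\sum m_j=\sum\tilde m_j=:\deg$, since the columns of $\varepsilon$ sum to zero. Both $\deg$ and $m_3\bmod2$ vanish on all $e_j,\tilde e_j$. So we may assume that $F\ne0$ is homogeneous for these two gradings and $j$-Laurent for all $j$. It suffices to find one monomial of $F$ with $m_3=0$ or $\tilde m_3=0$. We assume $\deg\le0$; otherwise use $-\tilde m_j$ in place of $m_j$.

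For a nonzero $j$-Laurent polynomial, put $\nu_j=-\min m_j$, the minimum being taken over its monomials. If $\nu_j>0$, then by (\ref{inv}) the part with $m_j=-\nu_j$ is divisible by the polynomial $G_{-\nu_j}(X_{e_j})^{-1}$ of degree $\nu_j$. Hence in all cases
\begin{equation}\label{width}
\max m_i-\min m_i\ge|\varepsilon_{ij}|\,\nu_j.
\end{equation}

Let $\kappa=\max(m_1+m_2)$ on $F$. For $i=1,2$ the left side of (\ref{width}) is at most $\kappa+\nu_1+\nu_2$. So this number is at least $2\nu_1$ and at least $2\nu_2$, which gives $\kappa\ge0$.

Let $F^0$ be the part of $F$ on which $m_1+m_2=\kappa$. On it $m_3+m_4+m_5$ is a constant $\sigma\le0$. This sum vanishes on $e_j,\tilde e_j$ for $j=3,4,5$, so $F^0$ is $j$-Laurent for these $j$. Compute the $\nu_j$ for $F^0$, and put $M=\sigma+\nu_3+\nu_4+\nu_5$. For $i=3,4,5$ the left side of (\ref{width}) is at most $M$. So $M\ge0$, and $M\ge4\nu_j$ for $j=3,4,5$. Summing gives $M\le4\sigma$. Therefore $M=\sigma=0$ and $\nu_3=\nu_4=\nu_5=0$. In particular some monomial has $m_3=0$.

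\vskip 3mm
{\it Step 2: the element $A$}. Put $u=(e_2-e_1)/2$ and
$$
\ell=X_u+X_{u+e_1}+X_{u-e_2}.
$$
On the three terms, $(m_1,m_2,m_3)$ equals $(-1,-1,2)$, $(-1,1,0)$ and $(1,-1,0)$, while $m_4=m_5=0$. One has
$$
X_u+X_{u+e_1}=(1+q^{-1}X_{e_1})X_u,\qquad X_u+X_{u-e_2}=(1+q^{-1}X_{e_2})X_{u-e_2}.
$$
So $\ell$ is $j$-Laurent for every $j$. The same holds for $A=\ell^2$, whose exponents lie in $\bigoplus\Z e_i$.

By \cite[Theorem 5.1]{BZ}, an element which is Laurent in a quantum seed and in all the adjacent seeds is Laurent in every mutation equivalent seed. Apply this to the seed with cluster variables $X_{-f_j}$ and frozen variables $X_{\tilde e_j}$. Its mutations are given by conjugation by $\Psi^q(X_{e_j})$, so they restrict to those of $\X$. We get $A\in{\mathbb L}_\bi$ for $\X$, and hence for $\D$.

We have $A=A^*=A_0+A_2+A_4$, where $A_n$ is the part with $m_3=n$. Its top part is $A_4=X_{e_2-e_1}$.

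\vskip 3mm
{\it Step 3: a residue}. Now let $b=1$, so that $q=-1$. The operators $X_v$ commute, $G_n(x)=(1-x)^n$, and the two factors of $\bL$ act by the same operators. Write $e=e_3$ and $\phi=\phi_{1,1}$.

Realize $V$ as $L^2(\R;V_0)$, so that $\hat e$ is multiplication by $x$ and the $U(se_2)$ are the translations. Entire vectors become entire $V_0$-valued functions, decaying faster than any exponential in horizontal strips. Put $\rho_{w,w'}(x)=\la w(x),w'(\bar x)\ra$.

Let $n=m_3(v)$. By (\ref{weyl}), $X_vU(se)=e^{-2\pi sn}U(se)X_v$. Comparing Fourier transforms, we get $\rho_{X_vw,w'}(x)=\rho_{w,X_vw'}(x+2\pi in)$. So for a meromorphic function $h$ of at most exponential growth, without poles on the two contours,
\begin{equation}\label{res}
\la h(\hat e)w,X_vw'\ra-\la h(\hat e+2\pi in)X_vw,w'\ra=\Bigl(\int_\R-\int_{\R+2\pi in}\Bigr)h\,\rho_{w,X_vw'}\,dx.
\end{equation}

Take an entire vector $w$, and put
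$$
g(x)=(x-2\pi i)^{-2},\qquad f=g(\hat e)w.
$$
By Step 1 and (\ref{inv}), each operator from $\bL_{\bi'}$ is a linear combination of operators $X_v$ with $n\le0$ and operators $(1-X_e)^nX_v$ with $n\ge2$. Apply (\ref{res}) with $h=g$ in the first case, and with $h=(1-e^x)^ng$ in the second. There are no poles between the contours. So $f\in\Sc^{\max}_{\bi'}$, and each of these operators sends $f$ to $h(\hat e+2\pi in)X_vw$.

Put $\tilde w=\phi(\hat{\tilde e}_3)^{-1}w$ for $\D$, and $\tilde w=w$ for $\X$. This vector is entire in the directions $e_i$, which is all we use. Now let $h=\phi g$, and write $A=\sum a_vX_v$; the coefficients are real at $q=-1$. Then $Kf=h(\hat e)\tilde w$. By (\ref{diff}) and the previous paragraph,
$$
K\gamma^{-1}(A)f=\sum_va_v\,h\bigl(\hat e+2\pi im_3(v)\bigr)X_v\tilde w.
$$
By (\ref{diff}) again, $\phi$ is holomorphic in the upper half plane and has a simple zero at $2\pi i$. So the only pole of $h$ there is a simple pole at $2\pi i$. Therefore (\ref{res}) gives
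\begin{equation}\label{defect}
\la Kf,Aw'\ra-\la K\gamma^{-1}(A)f,w'\ra=C\,\bigl(\rho_{\tilde w,A_2w'}+\rho_{\tilde w,A_4w'}\bigr)(2\pi i),\qquad C\ne0.
\end{equation}

Replacing $w'$ by $U(se)w'$, $s\in\R$, multiplies the term with $A_n$ by $e^{2\pi s(1-n)}$. So if (\ref{defect}) vanishes for all $w'\in W_\bi$, then each of its two terms does. Since $A_4W_\bi=W_\bi$, the vector $\tilde w(2\pi i)$ is then orthogonal to $w'(-2\pi i)$ for all $w'\in W_\bi$. These values are dense in $V_0$, because $W_\bi$ is dense and stable under complex translations. Thus $\tilde w(2\pi i)=0$. This fails for a suitable translate of any nonzero $w$.\qed

{\bf Remark}. By Theorem \ref{main}(i), in this example the closed subspace $\Sc_{\bi'}$ is smaller than $\Sc^{\max}_{\bi'}$. So $W_{\bi'}$ is not dense in $\Sc^{\max}_{\bi'}$, contrary to Proposition 5.8 of \cite{FG}. The argument given there lets translations act on the maximal domain, but conjugation by a translation need not preserve $\bL$.

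\begin{thebibliography}{DJM}
\bibitem[BZ]{BZ} A. Berenstein, A. Zelevinsky, {\it Quantum cluster algebras}, Adv. Math. 195 (2005), 405--455.
\bibitem[DJM]{DJM} K. De Commer, G. Janssens, W. Malfait, {\it Haar measure for totally positive split real semisimple quantum groups of classical type}, arXiv:2610.13213, Appendix B.
\bibitem[F]{F} L. D. Faddeev, {\it Discrete Heisenberg--Weyl group and modular group}, Lett. Math. Phys. 34 (1995), 249--254.
\bibitem[FKV]{FKV} L. D. Faddeev, R. M. Kashaev, A. Yu. Volkov, {\it Strongly coupled quantum discrete Liouville theory. I}, Comm. Math. Phys. 219 (2001), 199--219.
\bibitem[FG]{FG} V. V. Fock, A. B. Goncharov, {\it The quantum dilogarithm and representations of quantum cluster varieties}, Invent. Math. 175 (2009), 223--286. Statements are numbered as in arXiv:math/0702397.
\bibitem[FG2]{FG2} V. V. Fock, A. B. Goncharov, {\it Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 865--930.
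\bibitem[G]{G} A. B. Goncharov, {\it Pentagon relation for the quantum dilogarithm and quantized ${\mathcal M}^{\rm cyc}_{0,5}$}, arXiv:0706.4054.
\bibitem[GS]{GS} A. B. Goncharov, L. Shen, {\it Quantum geometry of moduli spaces of local systems and representation theory}, arXiv:1904.10491.
\bibitem[KN]{KN} R. M. Kashaev, T. Nakanishi, {\it Classical and quantum dilogarithm identities}, SIGMA 7 (2011), 102.
\bibitem[K1]{K1} H. K. Kim, {\it Phase constants in the Fock--Goncharov quantum cluster varieties}, arXiv:1602.00797.
\bibitem[K2]{K2} H. K. Kim, {\it Irreducible self-adjoint representations of quantum Teichm\"uller space and the phase constants}, arXiv:2001.06802.
\bibitem[N]{N} E. Nelson, {\it Analytic vectors}, Ann. of Math. 70 (1959), 572--615.
\bibitem[P]{P} R. T. Powers, {\it Self-adjoint algebras of unbounded operators}, Comm. Math. Phys. 21 (1971), 85--124.
\bibitem[SY]{SY} X. Sun, J. Yagi, {\it Cluster transformations, the tetrahedron equation and three-dimensional gauge theories}, arXiv:2211.10702.
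\bibitem[W]{W} S. L. Woronowicz, {\it Quantum exponential function}, Rev. Math. Phys. 12 (2000), 873--920.
\end{thebibliography}

\end{document}
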